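\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\IO}{\mathrm{IOpen}}
\newcommand{\IOd}{\mathrm{IOpen}(\mathrm{div})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Open induction with integer division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By prescribing the residues of a nonstandard element, we construct a computable nonstandard model of open induction in the language with a symbol for $\fl{x/y}$. In this model, $\sqrt2$ is rational, all Fermat equations have positive solutions, and the primes are bounded. Hence Tennenbaum's theorem fails for open induction with division, and this theory is strictly weaker than bounded existential induction.
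\end{abstract}

\maketitle

By Tennenbaum's theorem, Peano arithmetic has no computable nonstandard model. Wilmers \cite{Wm} proved the same for $\mathrm{IE}_1$, which has induction only for bounded existential formulas. On the other side stands the theory $\IO$ of quantifier-free induction, for which Shepherdson \cite{Sh} found a computable model in which $\sqrt2$ is rational. Computable nonstandard models still exist if one adds normality (Berarducci and Otero \cite{BO}), or the GCD property and cofinal primes (Mohsenipour \cite{Mo}).

These extensions add algebraic axioms and leave the induction scheme as it is. Admitting some division into the scheme is a more delicate matter. In the related setting of sharply bounded induction, algebraic independence proofs are available with $\fl{x/2}$ in the language (\cite{BK}, \cite{Ko}), while $\fl{x/2^y}$ already gives the full strength of $\mathrm{PV}_1$ \cite{J}.

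We study the theory $\IOd$, in which the induction formulas are quantifier-free but may contain arbitrarily nested terms $\fl{x/y}$. It lies between $\IO$ and $\mathrm{IE}_1$. To the best of our knowledge, it has been open whether it has a computable nonstandard model, whether it proves the irrationality of $\sqrt2$, and even whether it differs from $\mathrm{IE}_1$; for the background, see \cite{Ka} and \cite{Ko}. Shepherdson's model does not decide these questions. It consists of polynomials in fractional powers of $X$, where every divisor of $X$ is a monomial, and so the formula $(x+1)(x+2)\mid X$ defines the standard numbers.

Theorem~\ref{thm:model} and its corollary answer all three questions. The starting point is an idea of Glivick\'y and \v Saroch \cite{GS}. They obtain subrings of $\Q[x]$ closed under division with remainder by prescribing the residues of a nonstandard element $x$. These residues determine all quotients \cite[Lemma~3.1]{GS}, and the Chinese Remainder Theorem allows one to choose them independently at different primes \cite[Proposition~2.1]{GS}. We use this with $\R[X]$ in the place of $\Z$. A single large element can then be made to look like a monomial to one instance of a formula, and like a highly divisible element to a nearby instance. The fact that terms with division become rational functions on suitable residue classes also underlies the lower bounds in \cite{MST} and \cite{D}, and the construction of models of open induction as unions of chains goes back to Wilkie \cite{Wi}.

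\section{Preliminaries}

The theory $\IOd$ has the language $(0,1,+,\cdot,<,\fl{x/y})$. Its axioms are those of nonnegative parts of discretely ordered commutative rings, the defining axioms
$$\fl{x/0}=0,\qquad y>0\ \to\ y\fl{x/y}\leq x<y(\fl{x/y}+1),$$
and induction for all quantifier-free formulas of this language, with parameters.

\subsection{Formulas and substitutions}

We order $F=\R(X)$ so that $X>\R$, and put $\Pi=X\R[X]$ and $D=\Z+\Pi$. An element of $F$ is \emph{finite} if its degree is at most $0$, and \emph{infinitesimal} if its degree is negative; here $\deg0=-\infty$. We write $f=O(g)$ or $f=o(g)$ if $f/g$ is finite or infinitesimal, respectively. The ring $D$ is discretely ordered, and for each $f\in F$ there is a unique $\fl f\in D$ with $\fl f\leq f<\fl f+1$.

From now on, \emph{terms} and \emph{formulas} are those of the language $(+,-,\cdot,{}^{-1},\fl{\ },<)$ with parameters from $F$, where $0^{-1}=0$, and formulas are quantifier-free. We call them \emph{real} if all the parameters are in $\R$.

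A \emph{substitution} is a positive element $P$ of $\Pi$. The map $f\mapsto f^P=f(P)$ embeds the ordered field $F$ into itself and preserves the constant terms of polynomials. Thus it maps $D$ into $D$ and commutes with $\fl{\ }$. If $\varphi^P$ denotes the result of applying it to the parameters of $\varphi$, then $\varphi(x)$ is equivalent to $\varphi^P(x^P)$.

A \emph{descent} of a formula $\varphi(x)$ is a pair $a<b$ such that $\varphi(a)$ is true and $\varphi(b)$ is false. Its \emph{length} is $b-a$. Unless stated otherwise, we require $a,b\in D$. A \emph{counterexample} is a triple $(\varphi,a,b)$, where $(a,b)$ is a descent of $\varphi$, such that for no substitution $P$ does $\varphi^P$ have a descent of length $1$ in $[a^P,b^P]$. There is then no descent of finite length in this interval either. Every descent $(a',b')$ of $\varphi^P$ in $[a^P,b^P]$ gives another counterexample $(\varphi^P,a',b')$, which we call a \emph{restriction along $P$}. Most of the paper is spent proving that counterexamples do not exist.

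\subsection{Recurrent maps}

The integer parts of real numbers will be handled by a quantitative form of recurrence. For generalized polynomials, recurrence is a familiar phenomenon, see \cite{BL}; we need a version which tolerates division.

Let $\emptyset\neq E\subseteq\Z$. A map $\eta:E\to\R^s$ is \emph{recurrent} if, for each $n\in E$, there is $\delta>0$ with the following property. For every sufficiently large real $Q$, there are an integer $1\leq q\leq Q$ and a holomorphic map $g$ from the disc $|t|<Q^\delta$ to $\C^s$, real for real $t$, such that
\begin{itemize}
\item $|g(t)-\eta(n)|\leq Q^{-\delta}$ on the disc, in the maximum norm;
\item $n+qt\in E$ and $\eta(n+qt)=g(t)$ for all integers $t$ in the disc.
\end{itemize}
In this case, $E$ is unbounded in both directions. Constant maps on $\Z$ are recurrent, and so are translates $n\mapsto\eta(n_0+n)$ of recurrent maps. Recurrence is also preserved by \emph{shrinking}, i.e.\ by replacing $E$ with a nonempty set $\eta^{-1}(U)$, where $U\subseteq\R^s$ is open.

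A \emph{scalar} is a function $n\mapsto A(\eta(n))/B(\eta(n))$ on $E$, where $A,B$ are real polynomials and $B$ has no zero on $\eta(E)$. The scalars form an $\R$-algebra $\Lambda$. A scalar is \emph{steady} if it has constant sign, is bounded, and is bounded away from zero. Steady scalars are units of $\Lambda$.

\begin{lem}\label{lem:domain}
After a suitable shrinking, $\Lambda$ is a domain. Any finitely many nonzero scalars can then be made steady by a further shrinking.
\end{lem}

\begin{proof}
By the Hilbert basis theorem, we can shrink so that the ideal of polynomials vanishing on $\eta(E)$ is not enlarged by any further shrinking. If $cc'=0$ and $c\neq0$, then $c'$ vanishes after shrinking to the set where $c\neq0$, and so $c'=0$. Finitely many nonzero scalars are therefore all nonzero at some $n\in E$, and we take for $U$ a small neighbourhood of $\eta(n)$.
\end{proof}

We shall use the following fact about small fractional parts, which is a special case of \cite[Corollary~1.2]{Ma}. \emph{For each $d\geq1$, there are $c,N_0>0$ such that, for all $N\geq N_0$ and $a_1,\dots,a_d\in\R$, some positive integer $m\leq N$ makes every $a_im^i$ lie within $N^{-c}$ of an integer.}

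For $p\in\Lambda[x]$ and $n\in E$, we denote by $p(n)$ the result of evaluating both $x$ and the coefficients at $n$.

\begin{lem}\label{lem:extend}
Let $\eta$ be recurrent and $p\in\Lambda[x]$. There are a nonempty $E'\subseteq E$ and a bounded $\theta:E'\to\R$ such that $p(n)-\theta(n)\in\Z$ for all $n\in E'$, and the map $(\eta,\theta)$ is recurrent on $E'$.
\end{lem}

\begin{proof}
Choose an open interval $J$ of length $1$ for which $E'=\{n\in E\mid p(n)\in J+\Z\}$ is nonempty, and let $\theta(n)\in J$ be congruent to $p(n)$ modulo $\Z$.

Fix $n\in E'$, and take $\delta,Q,q,g$ from the definition of recurrence; we may assume $\delta\leq1$. Let $\Phi(t)$ be obtained from $p$ by substituting $n+qt$ for $x$ and $g(t)$ for $\eta$. For large $Q$, the function $\Phi(t)=\sum a_it^i$ is holomorphic and bounded by $Q^C$ on $|t|<Q^\delta$, where $C$ does not depend on $Q$. The $a_i$ are real, and $|a_i|\leq Q^{C-i\delta}$ by Cauchy's estimates. Hence there is $d\geq1$, independent of $Q$, such that
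$$\Bigl|\sum_{i>d}a_it^i\Bigr|\leq Q^{-1}\quad\text{for }|t|\leq Q^{\delta/2}.$$
By the fact quoted above, there are integers $1\leq m\leq Q^{\delta/4}$ and $b_1,\dots,b_d$ with $|a_im^i-b_i|\leq Q^{-\kappa}$, where $\kappa>0$ is independent of $Q$. Put $\delta'=\min(\delta/4,\kappa/(d+2))$ and
$$g_1(t)=\theta(n)+\Phi(mt)-\Phi(0)-\sum_{i=1}^db_it^i.$$
For $|t|<Q^{\delta'}$ and large $Q$, we have $|g_1(t)-\theta(n)|\leq dQ^{d\delta'-\kappa}+Q^{-1}\leq Q^{-\delta'}$. If $t$ is moreover an integer, then $g_1(t)$ lies in $J$ and is congruent to $p(n+qmt)$, so it equals $\theta(n+qmt)$. Thus the step $qm$ and the map $(g(mt),g_1(t))$ satisfy the definition, with $Q^2$ and $\delta'/2$ in the roles of $Q$ and $\delta$.
\end{proof}

\subsection{Overspill for real formulas}

\begin{lem}\label{lem:overspill}
If a real formula $\psi(x)$ holds for all sufficiently large integers, then $\psi(X+n)$ holds for some $n\in\Z$.
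\end{lem}

\begin{proof}
Given a recurrent $\eta$ and a bound $N$, consider the set $W\subseteq D$ consisting of all $n\in E$ with $n\geq N$, and all $X+n$ with $n\in E$. We view elements of $\Lambda[x]$ as functions on $W$, evaluating scalars at the constant term. Call a function on $W$ rational if it equals $A/B$, where $A,B\in\Lambda[x]$ and $B$ has no zero on $W$. We start with a constant $\eta$ on $\Z$, and allow ourselves to increase $N$, to shrink, and to apply Lemma~\ref{lem:extend}. These moves pass to a subset of $W$ and keep rational functions rational.

Let $f=A/B$ be rational. By Lemma~\ref{lem:domain}, we can make all nonzero coefficients of $A$ and $B$ steady. For large $N$, the function $f$ then has constant sign (possibly $0$), and so $f^{-1}$ is rational. Next, write $A=pB+R$ in $\Lambda[x]$, with $R$ of smaller degree than $B$. The coefficients of $R$ are bounded, so $|R/B|<1$ on $W$ for large $N$. With $\theta$ from Lemma~\ref{lem:extend}, the function $p-\theta$ takes values in $D$, whence
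$$\fl f=p-\theta+\fl{\theta+R/B}.$$
As $\theta+R/B$ is bounded by an integer, we can make the last summand constant by making the sign of $\theta+R/B-i$ constant for finitely many $i\in\Z$. Then $\fl f$ is rational.

By induction, we can make all subterms of $\psi$ rational, and then make the truth value of $\psi$ constant on $W$. This value is true, since $W$ contains arbitrarily large integers.
\end{proof}

\begin{cor}\label{cor:real}
If a real formula $\psi$ has a descent in the positive reals, then it has a descent in $F$ both of whose members are infinitely close to the same positive real.
\end{cor}

\begin{proof}
Fixing the integer values of all subterms of the form $\fl t$ splits $\R$ into countably many semialgebraic sets, on each of which $\psi$ defines a semialgebraic subset. So $\psi$ is locally constant off a countable set. The set $C$ of positive reals having a real descent in every neighbourhood is therefore countable. It is closed in $(0,\infty)$ and, by bisection, it meets $[r,r']$ for each descent $(r,r')$ in the positive reals. By Baire's theorem, $C$ has an isolated point $r_0$.

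For small $\delta>0$, neither $(r_0-\delta,r_0)$ nor $(r_0,r_0+\delta)$ contains a real descent. Decreasing $\delta$, we make $\psi$ constant on each of these real intervals. Lemma~\ref{lem:overspill}, applied to $\psi(r_0\pm1/x)$ or its negation, gives elements $r_\pm=r_0\pm1/(X+n_\pm)$ at which $\psi$ takes the respective constant values. Since $(r_0-\delta,r_0+\delta)$ contains a real descent, two of the elements $r_-<r_0<r_+$ form a descent.
\end{proof}

\section{Prescribing residues}

\subsection{Formulas with a large argument}

The next two lemmas carry the idea of \cite{GS} over to $\R[X]$. The first says that a formula sees a large element only through its residues. The second describes what it sees when these residues are zero.

\begin{lem}\label{lem:periodic}
For each real formula $\Psi(r,y)$, there is $C\geq1$ with the following property. Let $m\geq1$, $r=X^{\pm m}$ and $y_0\in\R[X]$. Then there is a nonzero $h\in\R[X]$ such that $\Psi(r,y)$ has the same truth value for all positive $y\in y_0+h\R[X]$ with $\deg y>Cm$.
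\end{lem}

\begin{proof}
Note first that, if $A\in\R[X,Y]$ is nonzero, $y>0$ and $\deg y>\deg_XA$, then $A(y)=A(X,y)$ has the sign of the leading coefficient of $A$ with respect to $Y$. So it suffices to find, for each real term, a constant $C$ such that the following holds. For all $m,r,y_0$ as above, there are $h\neq0$ and $A,B\in\R[X,Y]$, $B\neq0$, of degree at most $C$ in $Y$ and at most $Cm$ in $X$, such that the term equals $A(y)/B(y)$ for all positive $y\equiv y_0\pmod h$ with $\deg y>Cm$.

We use induction on terms. For the field operations, we multiply the moduli and increase $C$. For the integer part, write $cA=pB+R$, where $c\in\R[X]$ is the $(C+1)$st power of the leading coefficient of $B$, $p,R\in\R[X,Y]$, and $\deg_YR<\deg_YB$. The degrees of $c,p,R$ in $X$ are at most $C'm$, with $C'$ depending only on $C$. Let $\theta=p(y_0)/c-\fl{p(y_0)/c}$. Then $c\theta$ is a polynomial of degree at most $\deg c$. If also $y\equiv y_0\pmod{Xc}$, then $(p(y)-p(y_0))/c\in\Pi$, and hence
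$$\Bigl\lfloor\frac{A(y)}{B(y)}\Bigr\rfloor=\frac{p(y)}c-\theta+\fl{z},\qquad\text{where }z=\theta+\frac{R(y)}{cB(y)}.$$
Once $\deg y$ exceeds a suitable constant multiple of $m$, the difference $z-\theta$ is infinitesimal, and the signs of $z$ and $z-1$ do not depend on $y$. These signs determine $\fl z\in\{-1,0,1\}$.
\end{proof}

\begin{lem}\label{lem:divisible}
For each real formula $\Psi(r,y)$, there are a real formula $\psi(r)$ and a finite set $S$ of real terms in $r$ with the following property. For every $r\in F$, the formulas $\Psi(r,y)$ and $\psi(r)$ are equivalent for all positive $y\in\R[X]$ of sufficiently large degree such that $c(r)y\in\Pi$ for all $c\in S$.
\end{lem}

\begin{proof}
For each real term in $r,y$, we construct a set $S$ and a finite partition of $F$, defined by real formulas in $r$, such that on each part, and for $y$ as in the statement, the term equals $A(y)/B(y)$. Here $A,B$ are polynomials whose coefficients are real terms in $r$, and the leading coefficient of $B$ does not vanish on the part. Refining the partition by the signs of the coefficients determines the sign of the term. This will give $\psi$, and it also handles the inductive step for inverses. The ring operations are clear.

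For the integer part, write $A/B=\sum p_iy^i+R/B$, with $R$ of smaller degree than $B$, and add the terms $p_i$ to $S$. Then $p_iy^i\in\Pi$ for $i\geq1$. For fixed $r$, the degree of $R(y)/B(y)$ tends to $-\infty$ as $\deg y$ grows. So $\fl{p_0+R(y)/B(y)}$ eventually equals $\fl{p_0}$, except when $p_0=\fl{p_0}$ and $R(y)/B(y)<0$, in which case it equals $\fl{p_0}-1$. The two cases are distinguished by a real formula in $r$.
\end{proof}

\subsection{Short descents}

We now combine the two lemmas through the Chinese Remainder Theorem. The outcome is that a counterexample can be moved away from any given element.

\begin{prop}\label{prop:short}
Let $(\varphi,a,b)$ be a counterexample and $s\in D$. Then there is a restriction $(\varphi^P,a',b')$ with $b'-a'=o(a'-s^P)$.
\end{prop}

\begin{proof}
If $a<s<b$, one of $(a,s)$, $(s,b)$ is a descent, and we restrict to it. After a translation and possibly a passage to $(\neg\varphi(-x),-b,-a)$, we may thus assume $s=0\leq a$. Replace $\varphi$ by $x\leq a\vee(x<b\wedge\varphi(x))$. A descent $(x,x')$ of the new $\varphi^P$ yields the descent $(\max(x,a^P),\min(x',b^P))$ of the old one. So, if the proposition fails, then
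\begin{equation}\label{eq:none}
\text{no $\varphi^P$ has a descent $(x,x')$ with $x'-x=1$ or $x'-x=o(x)$.}\tag{$*$}
\end{equation}

For integers $p\geq0$ and $q\geq1$, let $T(p/q)$ be the truth value of $\varphi^{X^q}(X^p)$. It depends only on the quotient $p/q$. By \eqref{eq:none}, $T(0)$ is true, whereas $T$ is false above $\deg b$. Let $e$ be the infimum of the rationals at which $T$ is false.

\smallskip
\emph{Case 1: $e$ is irrational.} Give the monomial $X^iY^k$ the weight $i+ke$, and order $\R(X,Y)$ so that a Laurent polynomial has the sign of its coefficient of greatest weight. Expanding the inverse of the denominator into a geometric series, we write each element of this field as a Laurent polynomial plus an infinitesimal. So each element has an integer part, which is the sum of an integer and a real linear combination of monomials of positive weight. Evaluate $\varphi(Y)$ in this structure. The evaluation is certified by the signs of finitely many Laurent polynomials and by the positivity of the weights of finitely many monomials. If $p/q$ is close to $e$, the map $X\mapsto X^q$, $Y\mapsto X^p$ preserves these signs and sends these monomials into $\Pi$. Hence $T$ is constant near $e$, contrary to the choice of $e$.

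\smallskip
\emph{Case 2: $e=j/N$, with integers $j\geq0$, $N\geq1$.} Put $\iota=1$ if $T(e)$ is true, and $\iota=-1$ otherwise; in the latter case, $j\geq1$. To contradict the choice of $e$, we show that $T(e+\iota\varepsilon)=T(e)$ for all small rational $\varepsilon>0$.

Let $\Psi(r,y)$ be the real formula obtained from $\varphi(ry^j)$ by writing $y^N$ for $X$ in the parameters. For a substitution $y$, it expresses $\varphi^{y^N}(ry^j)$. Take $C$, $\psi$ and $S$ from Lemmas~\ref{lem:periodic} and~\ref{lem:divisible}, and add the terms $1$ and $r$ to $S$. Every $y$ admitted by Lemma~\ref{lem:divisible} is then a substitution, and $ry^j\in D$ if $j\geq1$. Taking for $y$ a high power of $X$, we see that $\psi(1)$ has the value $T(e)$.

We claim that $\psi(n^\iota)$ has the value $T(e)$ for all integers $n\geq1$. For $j=0$, this holds because $\varphi(n)$ is true by \eqref{eq:none}. For $j\geq1$, a failure would give a descent of $\psi$ in the positive reals, and thus a descent $(r,r')$ as in Corollary~\ref{cor:real}. Clearing denominators, we find $y$ admitted for both $r$ and $r'$. Then $(ry^j,r'y^j)$ is a descent of $\varphi^{y^N}$ forbidden by \eqref{eq:none}. This proves the claim.

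By Lemma~\ref{lem:overspill}, there is $n\in\Z$ such that $\psi((X+n)^\iota)$ has the value $T(e)$. Fix a nonzero $H\in\R[X]$ with $c((X+n)^\iota)H\in\Pi$ for all $c\in S$. Every rational $0<\varepsilon<1/(CN)$ can be written as $m/(MN)$ with integers $m\geq2$ and $M>\max(Cm,\deg H)$. Put $r=X^{\iota m}$. Then
$$T(e+\iota\varepsilon)\text{ is the truth value of }\Psi(r,X^M).$$
Let $h$ be given by Lemma~\ref{lem:periodic} for $r$ and $y_0=X^M$. We may assume that $X^M$ divides $h$.

For a real $\lambda>0$, put $u=X^m-\lambda X$ and $r'=(u+n)^\iota$. Since $u$ is a substitution, $\psi(r')$ has the value $T(e)$, and $c(r')H^u\in\Pi$ for all $c\in S$. Avoiding finitely many $\lambda$, we arrange that $H(\zeta^m-\lambda\zeta)\neq0$ for all nonzero complex roots $\zeta$ of $h$. As $0$ is a simple root of $u$, its multiplicity in $H^u$ is at most $\deg H$. Therefore $\gcd(h,H^u)$ divides $X^M$, and the congruences
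$$y\equiv X^M\pmod h,\qquad y\equiv0\pmod{H^u}$$
have positive solutions $y\in\R[X]$ of arbitrarily large degree. For such a $y$ of large enough degree, the first congruence gives $\Psi(r,y)$ the value $T(e+\iota\varepsilon)$, and the second gives $\Psi(r',y)$ the value $T(e)$.

These are the values of $\varphi^{y^N}$ at the elements $x=ry^j$ and $x'=r'y^j$ of $D$. The ratio $x/x'$ is infinitely close to $1$, and we have $x'<x$ if $\iota=1$, and $x<x'$ if $\iota=-1$. If the two values differed, we would in either case get a descent forbidden by \eqref{eq:none}. So $T(e+\iota\varepsilon)=T(e)$.
\end{proof}

\section{Construction of the model}

\subsection{Frames}

We are going to simplify a supposed counterexample until all its terms become rational functions. The following notion keeps track of the process.

A \emph{frame} is a counterexample $(\varphi,a,b)$ together with a recurrent map $\eta$ on a set $E$. Its \emph{points} are the pairs $(P,x)$, where $P$ is a substitution, $x\in D$, $a^P\leq x\leq b^P$, and the constant term $x(0)$ lies in $E$. At a point $(P,x)$, we evaluate $f\in F$ as $f^P$, and scalars at $x(0)$. In this way, terms in $x$ and elements of $(\Lambda\otimes_\R F)[x]$ define $F$-valued functions on points. A function is \emph{rational} if it equals $A/B$, where $A,B\in\Lambda[X,x]$ and $B$ vanishes at no point. We write $f\approx g$ if $f-g$ is finite at every point.

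In every frame, $\varphi$ is true at some point and false at another. Indeed, $\varphi(a+i)$ is true and $\varphi(b-i)$ is false for all integers $i\geq0$, and $E$ is unbounded in both directions.

A \emph{refinement} of a frame is obtained by finitely many steps of the following kinds.
\begin{enumerate}
\item[(R1)] Shrink $\eta$, or extend it by Lemma~\ref{lem:extend}.
\item[(R2)] Pass to a restriction along some $P_0$. A new point $(P,x)$ corresponds to the old point $(P_0^P,x)$.
\item[(R3)] Suppose that $a(0)\in E$, that $q$ is $1$ or a positive element of $\Pi$, and that $(\varphi(a+qx),0,l)$ is a counterexample with $a+ql\leq b$. Pass to this counterexample and to the map $n\mapsto\eta(a(0)+q(0)n)$, which is a translate of $\eta$ or a constant. A new point $(P,x)$ corresponds to $(P,a^P+q^Px)$.
\end{enumerate}
Each step maps the new points to old ones, preserving the truth value of the formula. We pull functions back along this map without changing their names. Rational functions remain rational, steady scalars remain steady, and $\approx$ is preserved.

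\begin{lem}\label{lem:flat}
Let $B\in\Lambda[X,x]$. After a refinement, either $B=0$, or
$$B(X,a+(b-a)w)=cX^m(1-\beta),$$
where $c$ is a steady scalar, $m\geq0$, and $\beta\in X^{-1}\Lambda[X^{-1},w]$.
\end{lem}

\begin{proof}
We may assume that $\Lambda$ is a domain and $B\neq0$. Let $K$ be an algebraic closure of its fraction field. By Puiseux's theorem, after a restriction along some $X^N$, we have $B=B_0\prod_i(x-\xi_i)$ with $B_0\in\Lambda[X]$ and $\xi_i\in K((X^{-1}))$.

Choose an $\R$-linear map $\pi:K\to\R$ with $\pi(1)=1$, and apply it to series coefficientwise. It does not increase degrees, and it commutes with substitutions, as these have real coefficients. Let $s_i\in\Pi$ be such that $\deg(\pi(\xi_i)-s_i)\leq0$; this relation survives substitutions. Apply Proposition~\ref{prop:short} to the $s_i$ one after another. Its conclusion is inherited by further restrictions, so we end up with $\deg(a-s_i)>\deg(b-a)>0$ for all $i$. Then
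$$\deg(a-\xi_i)\geq\deg(a-\pi(\xi_i))=\deg(a-s_i)>\deg(b-a).$$
Consequently $B(X,a+(b-a)w)=B(X,a)\prod_i(1+\varepsilon_iw)$ with $\deg\varepsilon_i<0$. The left-hand side lies in $\Lambda[X,w]$, and we see that its leading term with respect to $X$ is the leading term $cX^m$ of $B(X,a)$. It remains to make $c$ steady by shrinking.
\end{proof}

At a point $(P,x)$, we have $w=(x-a^P)/(b^P-a^P)\in[0,1]$, and so $\beta=O(1/P)$.

\begin{cor}\label{cor:flat}
For a rational function $f$, each of the following can be achieved by a refinement:
\begin{enumerate}
\item $f$ has constant sign (possibly $0$), and hence $f^{-1}$ is rational;
\item $\fl f$ is a constant integer, provided that $f\approx0$;
\item $f\approx G$ for some $G\in(\Lambda\otimes_\R F)[x]$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $f=A/B$, and apply Lemma~\ref{lem:flat} first to $A$ and then to $B$. Unless $f=0$, there are a steady scalar $c'$ and a positive $g\in F$ such that $f=c'g^P(1+o(1))$ at every point $(P,x)$. This gives (1). If $f\approx0$, then $g$ is finite, so $|f|$ is bounded by a single integer at all points. Applying (1) to $f-i$ for finitely many $i\in\Z$, we get (2).

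For (3), let $c,m,\beta$ be the data obtained for $B$, and let $k\geq0$ bound the degree in $X$ of $A(X,a+(b-a)w)$. Put $G=Ac^{-1}X^{-m}\sum_{i<k}\beta^i$, where $w=(x-a)/(b-a)$. Then $f-G=f\beta^k$, which is finite since $f=O(P^k)$.
\end{proof}

\subsection{Removing integer parts}

The coefficients of $G$ may still have denominators. We remove them one by one, starting from the top, by passing to arithmetic progressions.

\begin{lem}\label{lem:poly}
Let $f$ be rational. After a refinement, $f\approx p$ for some $p\in\Lambda[X,x]$.
\end{lem}

\begin{proof}
Let $f\approx G=\sum g_ix^i$ as in Corollary~\ref{cor:flat}. We use induction on a number $d\geq0$ such that $g_i\in\Lambda[X]$ for all $i>d$. Write $g_d=\sum_\nu c_\nu f_\nu$ with $c_\nu\in\Lambda$ and $f_\nu\in F$. If $d=0$, we just replace each $f_\nu$ by its polynomial part.

Let $d\geq1$. After a restriction along $X^d$, each $f_\nu$ is a rational function of $X^d$. Hence
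\begin{equation}\label{eq:gap}
X^{ed}f_\nu\in\R[X]+O(X^{-d})\quad\text{for every integer }e\geq0.\tag{$**$}
\end{equation}
Let $e\geq0$ be the least integer for which some restriction $(\varphi^P,a',b')$ satisfies $b'-a'=O(P^{e+1})$, and fix such a restriction. For no substitution $P_1$ does $\varphi^{P_1}$ have a descent of length $O(P_1^e)$ in $[a^{P_1},b^{P_1}]$. This follows from minimality if $e>0$, and from the definition of a counterexample if $e=0$.

Increasing $a'$ by a nonnegative integer, we may assume $a'(0)\in E$. Put $q=P^e$ and $l=\fl{(b'-a')/q}$. By the previous paragraph, $\varphi^P(a'+ql)$ is false, and $(\varphi^P(a'+qx),0,l)$ is a counterexample. We pass to it by (R2) and (R3). Notice that $l=O(P)$.

The polynomial $G$ turns into $\sum g_i^P(a'+qx)^i$. Its coefficients of index greater than $d$ are still in $\Lambda[X]$. Modulo $\Lambda[X]$, the coefficient of $x^d$ is $g_d^PP^{ed}$, which is congruent by \eqref{eq:gap} to a sum $\sum_\nu c_\nu\varepsilon_\nu$ with $\varepsilon_\nu\in F$ and $\varepsilon_\nu=O(P^{-d})$. Since $\varepsilon_\nu l^d$ is finite, we have $c_\nu\varepsilon_\nu x^d\approx0$. After dropping these summands, the induction hypothesis applies with $d-1$.
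\end{proof}

\begin{lem}\label{lem:floor}
If $f$ is rational, then $\fl f$ is rational after a refinement.
\end{lem}

\begin{proof}
Take $p$ from Lemma~\ref{lem:poly}, and let $p_0\in\Lambda[x]$ be obtained from it by setting $X=0$. The value of $p$ at a point $(P,x)$ is a real polynomial with constant term $p_0(x(0))$. Apply Lemma~\ref{lem:extend} to $p_0$. Then $p-\theta$ takes values in $D$, and so
$$\fl f=p-\theta+\fl{f-p+\theta}.$$
By Corollary~\ref{cor:flat}(2), the last summand can be made constant.
\end{proof}

\begin{thm}\label{thm:step}
Let $(a,b)$ be a descent of a formula $\varphi$. Then there are a substitution $P$ and $z\in D$ such that $a^P\leq z<b^P$, $\varphi^P(z)$ is true, and $\varphi^P(z+1)$ is false.
\end{thm}

\begin{proof}
Otherwise $(\varphi,a,b)$ is a counterexample, and it forms a frame with a constant map on $\Z$. The variable and the parameters are rational functions, and rational functions form a ring. By Corollary~\ref{cor:flat}(1) and Lemma~\ref{lem:floor}, finitely many refinements make all subterms of the original formula rational. Using Corollary~\ref{cor:flat}(1) again, we make the truth values of all its atomic subformulas constant. The formula of the resulting frame has the same truth value at all points, which is impossible.
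\end{proof}

\subsection{Passing to the limit}

Let $\Bbbk$ be the field of real algebraic numbers, and put $D_0=D\cap\Bbbk[X]$. This ordered ring is closed under $\fl{x/y}$, and together with this operation it is a computable structure.

\begin{lem}\label{lem:alg}
In Theorem~\ref{thm:step}, suppose that $\varphi$ is in the language of $\IOd$, and that $a,b$ and the parameters of $\varphi$ are nonnegative elements of $D_0$. Then $P$ and $z$ can be found in $D_0$.
\end{lem}

\begin{proof}
Take any $P,z$ from the theorem, and let $v_1,\dots,v_k\in D$ be the values of all subterms of the form $\fl{s/t}$ in $\varphi^P(z)$ and $\varphi^P(z+1)$. Fix the degrees and the constant terms of $P,z,v_1,\dots,v_k$, and regard the other coefficients as unknowns. The condition $P>0$, the defining axioms for the $v_i$, and the conclusion of the theorem amount to a Boolean combination of polynomial inequalities over $\Bbbk$ in these unknowns. It has a solution in $\R$, and so, by Tarski's theorem, in the real closed field $\Bbbk$.
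\end{proof}

\begin{thm}\label{thm:model}
The theory $\IOd$ has a computable nonstandard model in which
\begin{enumerate}
\item the equations $x^2=2y^2$ and $x^n+y^n=z^n$, for all standard $n\geq3$, have positive solutions;
\item every nonstandard element is composite;
\item some two positive elements have no greatest common divisor;
\item the least number principle fails for a quantifier-free formula with division.
\end{enumerate}
\end{thm}

\begin{proof}
We build a chain $D_0\to D_1\to\cdots$ of copies of $D_0$, where the $i$th map is $f\mapsto f^{P_i}$ for a substitution $P_i\in D_0$. A task is a triple $(j,\varphi,b)$, where $\varphi(x)$ is a quantifier-free formula of $\IOd$ with nonnegative parameters from $D_j$, and $0<b\in D_j$. Assign tasks to the odd numbers $i$ computably, so that the task assigned to $i$ has $j\leq i$ and every task occurs.

For even $i$, put $P_i=X^3$. For odd $i$, carry the task forward to $D_i$. If $(0,b)$ is not a descent of $\varphi$, put $P_i=X$. Otherwise, search for $P,z$ as in Lemma~\ref{lem:alg}, and put $P_i=P$. The required condition is decidable, and the search terminates by the lemma.

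Let $\mathcal M$ be the nonnegative part of the direct limit. The maps are computable embeddings, so equality, order and the operations can be computed at a common stage. Choosing the first representative of each element, we get a computable presentation of $\mathcal M$. The image of $X$ is nonstandard. If $\varphi(0)$ holds in $\mathcal M$ and $\varphi(b)$ fails, then the corresponding task has produced $z$ with $\varphi(z)\wedge\neg\varphi(z+1)$, and this is preserved by all later maps. Thus $\mathcal M\models\IOd$.

For (1), we have $(\sqrt2X)^2=2X^2$ and $X^n+X^n=(\sqrt[n]2X)^n$. For (2), a nonstandard element is represented, thanks to the even steps, by a polynomial $f$ of degree at least $3$. If $f(0)=0$, then $2$ divides $f$. Otherwise, write $f=gh$ with nonconstant $g,h\in\Bbbk[X]$ and $g(0)=1$. Both factors have integer constant terms, and $f=|g||h|$ in $\mathcal M$.

Finally, let $I$ be the set of positive $x\in\mathcal M$ such that $X$ divides $(\sqrt2X)x$, where $X$ is taken from $D_0$. It contains $X$ and is defined by a quantifier-free formula with division. Since $\sqrt2\notin\Q$, it consists exactly of the positive elements with constant term $0$. So it is closed under halving, which proves (4). If $d$ divides both $X$ and $\sqrt2X$, then $X/d\in I$, and hence $2d$ divides both as well. This proves (3).
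\end{proof}

Quotients can be eliminated by bounded existential quantifiers, so $\mathrm{IE}_1$, with $\fl{x/y}$ added by definition, contains $\IOd$. As $\mathrm{IE}_1$ has no computable nonstandard model \cite{Wm}, we obtain the following.

\begin{cor}
The theory $\IOd$ is strictly weaker than $\mathrm{IE}_1$. It does not prove the irrationality of $\sqrt2$, Fermat's Last Theorem for any fixed exponent, the unboundedness of primes, or the existence of greatest common divisors.
\end{cor}

\subsection*{Open questions}

Does every model of $\IO$ embed into a model of $\IOd$? And is there still a computable nonstandard model if $\fl{\sqrt x}$ is added to the language? The model above does not serve, because the formula ``$X^2(x^2+1)$ is a square'' defines the standard numbers in it.

\end{document}
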